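# Extreme gaps between eigenvalues of random matrices: elementary proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Ben Arous and Bourgade on the extreme spacings of Haar unitary matrices and of the Gaussian unitary ensemble. The smallest gaps, at scale $n^{-4/3}$, converge to a Poisson process. The largest, at scale $\sqrt{\log n}/n$, converge to a constant in every $L^p$. For the small gaps we count isolated pairs of eigenvalues. For the large gaps, the substitution $y\mapsto\pm\sqrt{y^2+\delta^2}$ and Jensen's inequality replace both the Riemann–Hilbert asymptotics and the comparison of Fredholm determinants. No asymptotic formula for Hermite polynomials is used.

## 1. Introduction

How close together, and how far apart, can consecutive eigenvalues of a large random matrix be? Ben Arous and Bourgade [3] answered both questions for the circular and Gaussian unitary ensembles (CUE and GUE). We reprove their four theorems. The only random matrix facts we assume are the joint densities, their determinantal form and the semicircle law.

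The limit law of the minimal gap is due to Vinson [23], who also predicted the order of the maximal one. Soshnikov [21] treated small gaps for translation invariant determinantal processes. After [3], the small gap results were extended to other ensembles [10, 19]. The fluctuations of the large gaps were found by Feng and Wei [11] and, for general potentials, by Charlier [6]. Universality for Wigner matrices was proved in [5, 17].

The main difficulty for large gaps is the probability that an interval of length of order $\sqrt{\log n}/n$ is empty. In [3, 6, 11] it is taken, for the CUE, from the Riemann–Hilbert analysis of a Toeplitz determinant [8, 16]. It is then transferred to Hermitian matrices through kernel asymptotics and perturbation of Fredholm determinants. Other approaches give the sharp exponent for the limiting point processes [22, 24], or Gaussian tail bounds without the sharp constant [4, 15].

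We compute this probability directly. Let $H_n(x,r)$ be the probability that $(x-r,x+r)$ contains no eigenangle, or no eigenvalue. One change of variables gives the exact formulas

$$
H_n^{\rm CUE}(x,r)=\Big(\cos\frac r2\Big)^{n^2}\,\mathbb E\,e^{-Y},\qquad
H_n^{\rm GUE}(x,r)=e^{-n^2(4-x^2)r^2/8}\,\mathbb E\,e^{-\tilde Y},
$$

where $Y$ and $\tilde Y$ are sums of squares of linear statistics. The upper bounds are then immediate. The matching lower bounds follow from Jensen's inequality and the one-point density.

The substitution sends a uniform density to the density of Dyson's Coulomb fluid around a hole [9]. Changes of variables are an established tool for log-gases [2, 18]. Expanding the resulting interaction in power sums is the idea behind the Grunsky operator approach to Coulomb gases on curves and arcs [7, 14]. What matters here is that the expansion is explicit and has a sign, for every $n$ and every size of hole. We are not aware of an earlier appearance of the two formulas. The passage from hole probabilities to largest gaps, by a first and a second moment, follows [3].

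For small gaps we keep three known ideas: counting close pairs [10, 23], thinning the process [21], and domination by Fischer's inequality [3]. Our thinning retains only *isolated* pairs, which cannot overlap. This removes the inclusion–exclusion series and the cluster analysis of [3], as well as the treatment of overlapping pairs in [10, 23]. Asymptotic independence comes from a bound on the inverse of a $2\times2$ matrix.

Section 2 deals with small gaps and Section 3 with large gaps. Theorems 1.1, 1.3, 1.4 and 1.6 below correspond to Theorems 1.1, 1.3, 1.4 and 1.7 of [3].

### 1.1. The unitary group

The eigenangles $0\le\theta_1<\dots<\theta_n<2\pi$ of a Haar unitary matrix have density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2$. Put $\theta_{n+1}=\theta_1+2\pi$ and

$$
\chi^{(n)}=\sum_{i=1}^n\delta_{(n^{4/3}(\theta_{i+1}-\theta_i),\,\theta_i)}.
$$

**Theorem 1.1.** *The process $\chi^{(n)}$ converges in law to the Poisson process on $\mathbb R_+\times[0,2\pi)$ with intensity $\frac{u^2}{48\pi^2}\,du\,dx$. Moreover, the counts in any finite family of bounded Borel sets converge jointly in law.*

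Let $t_k^{(n)}$ be the $k$th smallest gap, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $\mathbb R_+$.

**Corollary 1.2.** *For fixed $k$, the vector $(72\pi)^{-1/3}n^{4/3}(t_1^{(n)},\dots,t_k^{(n)})$ converges in law to $(\Gamma_1^{1/3},\dots,\Gamma_k^{1/3})$. The last coordinate of the limit has density $\frac{3}{(k-1)!}x^{3k-1}e^{-x^3}$.*

Write $\mathcal T_\ell^{(n)}$ for the $\ell$th largest gap. Here and below, it is set to $0$ if there are fewer than $\ell$ gaps.

**Theorem 1.3.** *For positive integers $\ell_n=n^{o(1)}$ and every $p>0$,*

$$
\frac{n}{\sqrt{32\log n}}\,\mathcal T^{(n)}_{\ell_n}\longrightarrow1\quad\text{in }L^p.
$$

### 1.2. The Gaussian unitary ensemble

The eigenvalues $\lambda_1<\dots<\lambda_n$ now have density proportional to

$$
e^{-n\sum_j\lambda_j^2/2}\prod_{j<k}(\lambda_j-\lambda_k)^2. \tag{1.1}
$$

Their mean empirical measure converges weakly to $\rho_{\rm sc}(x)\,dx=\frac1{2\pi}\sqrt{(4-x^2)_+}\,dx$; see [1]. Fix $0<b<2$ and set

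$$
\tilde\chi^{(n)}=\sum_{i=1}^{n-1}\delta_{(n^{4/3}(\lambda_{i+1}-\lambda_i),\,\lambda_i)}\mathbf 1_{|\lambda_i|<b}.
$$

**Theorem 1.4.** *The process $\tilde\chi^{(n)}$ converges, in the sense of Theorem 1.1, to the Poisson process on $\mathbb R_+\times(-b,b)$ with intensity $\frac{u^2(4-x^2)^2}{48\pi^2}\,du\,dx$.*

Let $I\subset(-2,2)$ be compact with nonempty interior. Among the gaps $\lambda_{i+1}-\lambda_i$ with $\lambda_i\in I$, let $\tilde t_k^{(n)}$ be the $k$th smallest and $\tilde{\mathcal T}^{(n)}_\ell$ the $\ell$th largest.

**Corollary 1.5.** *Let $c_I^3=\frac1{144\pi^2}\int_I(4-x^2)^2dx$. For fixed $k$, the vector $c_In^{4/3}(\tilde t_1^{(n)},\dots,\tilde t_k^{(n)})$ converges in law to $(\Gamma_1^{1/3},\dots,\Gamma_k^{1/3})$. The location of the smallest gap has a limit law with density proportional to $(4-x^2)^2\mathbf 1_I(x)$.*

**Theorem 1.6.** *Suppose that $\sqrt{4-x^2}$ has the same infimum on $I$ as on its interior, as is the case when $I$ is an interval. For positive integers $\ell_n=n^{o(1)}$ and every $p>0$,*

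$$
\Big(\inf_{I}\sqrt{4-x^2}\Big)\frac{n}{\sqrt{32\log n}}\,\tilde{\mathcal T}^{(n)}_{\ell_n}\longrightarrow1\quad\text{in }L^p.
$$

The proof in [3] is written for intervals, and the condition on the infimum is not stated there. Some such condition is necessary: adding an isolated point to $I$ can change the infimum, but almost surely changes no gap.

## 2. Small gaps

### 2.1. Convergence to Poisson point processes

For a finite point process $\eta_n$ on a Borel set $W\subset\mathbb R^2$ and a Borel function $\varphi:W\to[0,1]$, put

$$
S_k^{(n)}(\varphi)=\mathbb E\sum\varphi(z_1)\cdots\varphi(z_k),
$$

where the sum is over ordered $k$-tuples of distinct atoms. We use the following standard criterion.

**Proposition 2.1.** *Let $\mu$ be a finite measure on $W$. Suppose that $S_k^{(n)}(1)\le C^k$, and that $S_k^{(n)}(\varphi)\to(\int\varphi\,d\mu)^k$, for all $k$ and $\varphi$. Then $\eta_n$ converges, in the sense of Theorem 1.1, to the Poisson process with intensity $\mu$.*

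*Proof.* Given a Borel function $F\ge0$, take $\varphi=1-e^{-F}$. Expanding the product of $1-\varphi$ over the atoms and using dominated convergence,

$$
\mathbb E\,e^{-\int F\,d\eta_n}=\sum_{k\ge0}\frac{(-1)^k}{k!}S_k^{(n)}(\varphi)\longrightarrow\exp\Big(-\int(1-e^{-F})\,d\mu\Big).
$$

This is the Poisson Laplace functional. Continuous $F$ give convergence of the processes, and simple $F$ give joint convergence of counts. ∎

### 2.2. Correlation functions

In both ensembles the unordered points have density $\frac1{n!}|\det(\psi_{j-1}(x_k))_{j,k\le n}|^2$, for orthonormal functions $\psi_0,\dots,\psi_{n-1}$. Their correlation functions are

$$
\rho_k(x_1,\dots,x_k)=\det\big(K(x_i,x_j)\big)_{i,j\le k},\qquad K(x,y)=\sum_{j<n}\psi_j(x)\overline{\psi_j(y)};
$$

see [1, Section 3.2]. That is, the sum of a function $F\ge0$ over ordered $k$-tuples of distinct points has expectation $\int F\rho_k$.

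Fischer's inequality [13] states that a positive semidefinite block matrix has determinant at most the product of the determinants of its diagonal blocks. In particular,

$$
\rho_{k+l}(\mathbf x,\mathbf y)\le\rho_k(\mathbf x)\,\rho_l(\mathbf y). \tag{2.1}
$$

Throughout, $s(x)=1$ for the CUE and $s(x)=\sqrt{4-x^2}$ for the GUE, and $d$ is the distance on the circle or the line. We write

$$
\varepsilon=n^{-4/3},\qquad \kappa(u,x)=\frac{u^2s(x)^4}{48\pi^2}.
$$

The argument uses just three estimates, uniform in $x,y$ and in bounded $u\ge0$:

$$
K(x,x)\le Cn,\qquad |K(x,y)|\le\frac C{d(x,y)},\qquad \varepsilon\rho_2(x,x+\varepsilon u)\to\kappa(u,x). \tag{2.2}
$$

For the GUE they are needed only for $x,y$ in compact subsets of $(-2,2)$.

### 2.3. The unitary group

Here $\psi_j(x)=e^{ijx}/\sqrt{2\pi}$, so that $K(x,x)=n/2\pi$ and $|K(x,x+h)|=\frac1{2\pi}\big|\frac{\sin(nh/2)}{\sin(h/2)}\big|$. For $|h|\le1/n$ this gives

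$$
\rho_2(x,x+h)=\frac{n^2}{4\pi^2}\Big(\frac{(n^2-1)h^2}{12}+O(n^4h^4)\Big),
$$

and (2.2) follows.

Fix $L>0$, let $W=(0,L]\times[0,2\pi)$, and take $n$ large. For $z_i=(u_i,x_i)\in W$, define

$$
R_k(z_1,\dots,z_k)=\varepsilon^k\rho_{2k}(x_1,x_1+\varepsilon u_1,\dots,x_k,x_k+\varepsilon u_k).
$$

**Lemma 2.2 (Factorization).** *We have $R_k\le C^k$. If $x_1,\dots,x_k$ are distinct, then $R_k(z_1,\dots,z_k)\to\prod_i\kappa(z_i)$.*

*Proof.* By (2.1) and (2.2), $R_k\le\prod_iR_1(z_i)\le C^k$.

Write the matrix defining $\rho_{2k}$ as $D+E$, where $D$ consists of the $k$ diagonal $2\times2$ blocks $D_i$. By (2.2), $\|E\|=O(1)$, $\operatorname{Tr}D_i=O(n)$, and $\det D_i\sim\kappa(z_i)n^{4/3}$ with $\kappa(z_i)>0$. Hence

$$
\|D_i^{-1}\|\le\frac{\operatorname{Tr}D_i}{\det D_i}=O(n^{-1/3}).
$$

Therefore $R_k=\det(\mathrm{Id}+D^{-1}E)\prod_iR_1(z_i)\to\prod_i\kappa(z_i)$. ∎

A *close pair* is a point $(u,x)\in W$ such that $x$ and $x+\varepsilon u$ both belong to the spectrum. It is *isolated* if no third point of the spectrum is within distance $2L\varepsilon$ of $x$. An isolated pair is a gap, and it shares no endpoint with another close pair. Let $\eta_n$ be the process of isolated pairs.

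**Lemma 2.3 (Isolated pairs).** *For fixed $k$ and Borel $\varphi:W\to[0,1]$,*

$$
0\le\int_{W^k}\varphi^{\otimes k}R_k-S_k^{(n)}(\varphi)=O(n^{-1/3}).
$$

*Proof.* The integral is the expected sum of $\varphi^{\otimes k}$ over $k$-tuples of close pairs with $2k$ distinct endpoints. These include all $k$-tuples of distinct isolated pairs. In each of the remaining tuples, some $x_i$ has a third point $y$ within distance $2L\varepsilon$. There are two cases.

If $y$ belongs to the $j$th pair, $j\ne i$, then $d(x_i,x_j)\le3L\varepsilon$. This confines the tuple to a subset of $W^k$ of volume $O(\varepsilon)$. Since $R_k\le C^k$, the expected number of such tuples is $O(\varepsilon)$.

Otherwise $y$ is a $(2k+1)$th point, in a set of length at most $4kL\varepsilon$. By (2.1) and (2.2), $\rho_{2k+1}\le Cn\,\rho_{2k}$. The expected number of such tuples is thus at most $4kL\varepsilon\cdot Cn\int R_k=O(n^{-1/3})$. ∎

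*Proof of Theorem 1.1.* By the two lemmas and dominated convergence, $\eta_n$ satisfies the hypotheses of Proposition 2.1 with $d\mu=\kappa\,du\,dx$. Every atom of $\chi^{(n)}$ in $W$ is a close pair. Lemma 2.3 with $k=1$ and $\varphi=1$ shows that the expected number of nonisolated close pairs tends to $0$. So $\chi^{(n)}=\eta_n$ on $W$ with probability tending to $1$. As $L$ is arbitrary, the theorem follows. ∎

*Proof of Corollary 1.2.* The map $(u,x)\mapsto u^3/(72\pi)$ sends the limiting intensity to Lebesgue measure on $\mathbb R_+$. The joint distribution function of the $k$ smallest gaps is determined by the counts in $k$ bounded sets, so it converges. Finally, $\Gamma_k$ has density $x^{k-1}e^{-x}/(k-1)!$. ∎

### 2.4. The Gaussian unitary ensemble

Only (2.2) remains to be checked. Now $\psi_j(x)$ is $e^{-nx^2/4}$ times the $j$th orthonormal polynomial for the weight $e^{-nx^2/2}$. Put $f=\psi_n$ and $g=\psi_{n-1}$. The Hermite recurrences and the Christoffel–Darboux formula [1, Section 3.2] read

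$$
f'=n\Big(g-\frac x2f\Big),\qquad g'=n\Big(\frac x2g-f\Big),\qquad K(x,y)=\frac{f(x)g(y)-g(x)f(y)}{x-y}. \tag{2.3}
$$

Let $\sigma_n(x)=K(x,x)/n$, a positive probability density.

**Lemma 2.4.** *On compact subsets of $(-2,2)$, the functions $f,g,\sigma_n,\sigma_n'$ are bounded uniformly in $n$, and $\sigma_n\to\rho_{\rm sc}$ uniformly. Also $\sigma_n\to\rho_{\rm sc}$ in $L^1(\mathbb R)$.*

*Proof.* From (2.3) we get the classical identities

$$
\sigma_n=f^2-xfg+g^2,\qquad\sigma_n'=-fg.
$$

For $|x|<2$, they imply

$$
\sigma_n\ge\Big(1-\frac{|x|}2\Big)(f^2+g^2)\ge(2-|x|)\,|\sigma_n'|.
$$

So $\log\sigma_n$ is Lipschitz on $[-a,a]$, uniformly in $n$, for each $1\le a<2$. Since $\sigma_n\le1$ somewhere in $[-1,1]$, it is uniformly bounded on $[-a,a]$. By the last display, so are $f$, $g$ and $\sigma_n'$.

The Arzelà–Ascoli theorem and the semicircle law give the uniform convergence. Finally, $\|\sigma_n-\rho_{\rm sc}\|_1=2\int(\rho_{\rm sc}-\sigma_n)_+\to0$ by dominated convergence. ∎

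**Lemma 2.5.** *The estimates (2.2) hold on compact subsets of $(-2,2)$.*

*Proof.* The first two follow from (2.3) and Lemma 2.4. For the third, differentiate (2.3):

$$
f''=-\frac{n^2s^2}4f-\frac n2f,\qquad g''=-\frac{n^2s^2}4g+\frac n2g.
$$

Fix $x$, and put $\omega=ns(x)/2$ and

$$
N(h)=hK(x+h,x)=f(x+h)g(x)-g(x+h)f(x).
$$

Then $N(0)=0$, $N'(0)=n\sigma_n(x)$, and $N''+\omega^2N=O(n)$ for $0\le h\le1/n$. Variation of constants gives

$$
N(h)=n\sigma_n(x)\frac{\sin\omega h}{\omega}+O(nh^2).
$$

For $h=\varepsilon u$ with $u$ bounded, we deduce

$$
K(x+h,x)=n\sigma_n(x)\Big(1-\frac{\omega^2h^2}6\Big)+O(1).
$$

By Lemma 2.4, $K(x+h,x+h)=n\sigma_n(x)+O(1)$. Hence

$$
\varepsilon\rho_2(x,x+h)=\varepsilon\Big(\frac{n^2\sigma_n(x)^2\omega^2h^2}3+O(n)\Big)=\frac{\sigma_n(x)^2s(x)^2u^2}{12}+O(n^{-1/3}).
$$

This converges uniformly to $\kappa(u,x)$, because $\sigma_n\to s/2\pi$. ∎

*Proof of Theorem 1.4 and Corollary 1.5.* The argument of Section 2.3 used only (2.1) and (2.2). It applies unchanged with $W=(0,L]\times(-b,b)$, which proves the theorem.

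For the corollary, take $b$ with $I\subset(-b,b)$. On $\mathbb R_+\times I$, the map $(u,x)\mapsto((c_Iu)^3,x)$ sends the limiting intensity to the product of Lebesgue measure and the probability measure proportional to $(4-x^2)^2\mathbf 1_I\,dx$. The first claim follows as for Corollary 1.2. The second follows because the atom with smallest first coordinate is an almost surely continuous function of the limiting configuration. ∎

## 3. Large gaps

Both large gap theorems rest on the following estimate: if $r_n\to0$ and $nr_n\to\infty$, then

$$
\log H_n(x,r_n)=-(1+o(1))\,\frac{n^2s(x)^2r_n^2}8, \tag{3.1}
$$

uniformly for $x$ on the circle, or in a compact subset of $(-2,2)$.

### 3.1. The unitary group: Opening a hole by a change of variables

For $\delta>0$ and $y\ne0$, define

$$
\Phi(y)=\operatorname{sgn}(y)\sqrt{y^2+\delta^2},\qquad w(y)=\frac{\Phi(y)-y}\delta=\frac\delta{\Phi(y)+y}.
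$$

The map $\Phi$ is an increasing bijection from $\mathbb R\setminus\{0\}$ onto $\mathbb R\setminus[-\delta,\delta]$. The function $w$ is odd, with $0<w(y)<\min(1,\delta/(2y))$ for $y>0$. Moreover,

$$
y=\frac\delta2\Big(\frac1w-w\Big),\qquad\Phi(y)=\frac\delta2\Big(\frac1w+w\Big). \tag{3.2}
$$

Given distinct nonzero $y_1,\dots,y_n$, write $w_j=w(y_j)$ and $P_m=\sum_jw_j^m$.

**Lemma 3.1.** *We have*

$$
\prod_{j<k}\big(\Phi(y_j)-\Phi(y_k)\big)^2\prod_j\Phi'(y_j)=\prod_{j<k}(y_j-y_k)^2\,\exp\Big(-2\sum_{m\text{ odd}}\frac{P_m^2}m\Big).
$$

*Proof.* By (3.2),

$$
\frac{\Phi(y_j)-\Phi(y_k)}{y_j-y_k}=\frac{1-w_jw_k}{1+w_jw_k}=\exp\Big(-2\sum_{m\text{ odd}}\frac{w_j^mw_k^m}m\Big).
$$

For $j=k$ the same formula holds with $\Phi'(y_j)$ on the left. Multiply over all $n^2$ pairs $(j,k)$. ∎

We also need a variance bound. In either ensemble, with points $x_1,\dots,x_n$ and $F$ real and bounded, the formulas for $\rho_1$ and $\rho_2$ give

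$$
\operatorname{Var}\sum_jF(x_j)=\int F^2\rho_1-\sum_{j,k<n}\Big|\int F\psi_j\overline{\psi_k}\Big|^2\le\mathbb E\sum_jF(x_j)^2.
$$

Suppose that the $y_j$ are the images of the $x_j$ under a fixed map. By (3.2),

$$
2\sum_{m\text{ odd}}\frac{w^{2m}}m=\log\frac{1+w^2}{1-w^2}=\log\frac{\Phi(y)}y.
$$

Therefore

$$
2\sum_{m\text{ odd}}\frac{\operatorname{Var}P_m}m\le\mathbb E\sum_j\frac12\log\Big(1+\frac{\delta^2}{y_j^2}\Big). \tag{3.3}
$$

Note that $\int_{\mathbb R}\frac12\log(1+\delta^2/y^2)\,dy=\pi\delta$.

**Proposition 3.2.** *For the CUE, for all $n\ge1$ and $0<r<\pi$,*

$$
e^{-n\sin(r/2)}\Big(\cos\frac r2\Big)^{n^2}\le H_n(x,r)\le\Big(\cos\frac r2\Big)^{n^2}.
$$

*In particular, (3.1) holds.*

*Proof.* By rotation invariance, take $x=0$. The unordered variables $y_j=\tan(\theta_j/2)$ have density

$$
Z^{-1}\prod_{j<k}(y_j-y_k)^2\prod_j(1+y_j^2)^{-n},
$$

and their one-point function is $n/(\pi(1+y^2))$. Put $\delta=\sin(r/2)$ and $c=\cos(r/2)$. Then

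$$
H_n(0,r)=Z^{-1}\int_{\min_j|z_j|>\delta/c}\ \prod_{j<k}(z_j-z_k)^2\prod_j(1+z_j^2)^{-n}\,dz.
$$

Substitute $z_j=\Phi(y_j)/c$, so that each $y_j$ ranges over $\mathbb R\setminus\{0\}$. As $c^2+\delta^2=1$, we have $1+z_j^2=(1+y_j^2)/c^2$. The weight thus contributes $c^{2n^2}$, while the squared Vandermonde determinant and the Jacobian contribute $c^{-n^2}$. By Lemma 3.1,

$$
H_n(0,r)=c^{n^2}\,\mathbb E\,e^{-Y},\qquad Y=2\sum_{m\text{ odd}}\frac{P_m^2}m\ge0.
$$

This proves the upper bound.

By symmetry, $\mathbb EP_m=0$ for odd $m$. The one-point function is at most $n/\pi$, so (3.3) gives $\mathbb EY\le n\delta$. The lower bound is now Jensen's inequality $\mathbb Ee^{-Y}\ge e^{-\mathbb EY}$. ∎

*Proof of Theorem 1.3.* We use notation that will also cover the GUE. Let $I$ be the whole circle, and put

$$
s_*=\inf_Is,\qquad a_n=\frac{\sqrt{32\log n}}{ns_*},\qquad X_n=\frac{\mathcal T^{(n)}_{\ell_n}}{a_n}.
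$$

By (3.1), for fixed $t>0$ the interval of length $ta_n$ centered at $x$ is empty with probability

$$
n^{-t^2s(x)^2/s_*^2+o(1)}. \tag{3.4}
$$

*Upper bound.* A gap that starts in $I$ and is longer than $ta_n+1/n$ contains an interval $(y,y+ta_n)$ with $y\in n^{-1}\mathbb Z$ and $d(y,I)\le1/n$. There are $O(n)$ such intervals, and their centers are within $o(1)$ of $I$. Since $1/n=o(a_n)$ and $t$ is arbitrary, a union bound gives

$$
\mathbb P\big(\mathcal T_1^{(n)}\ge ta_n\big)\le n^{1-t^2+o(1)}\qquad\text{for every fixed }t>0. \tag{3.5}
$$

*Lower bound.* Fix $1/2<t<t'<1$, and choose a nondegenerate interval $J\subset I$ on which $ts(x)\le t's_*$. In the middle third of $J$, place $n^{1-o(1)}$ disjoint open intervals of length $ta_n$. Let $M$ be the number of empty ones. By (3.4),

$$
\mathbb EM\ge n^{1-t'^2-o(1)},
$$

which exceeds $2\ell_n$ for large $n$. Lemma 3.4 below shows that the emptiness events have nonpositive covariances, so $\operatorname{Var}M\le\mathbb EM$. By Chebyshev's inequality, $\mathbb P(M<\ell_n)\le4/\mathbb EM\to0$.

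With probability tending to $1$, both outer thirds of $J$ contain a point of the spectrum, by (3.4), and $\mathcal T_1^{(n)}<2ta_n$, by (3.5). On this event the $M$ empty intervals lie in $M$ different gaps, each with both ends in $J$. Hence $\mathbb P(X_n\ge t)\to1$. Together with (3.5), this shows that $X_n\to1$ in probability.

*Moments.* The moments of $\mathcal T^{(n)}_1$ are bounded in $n$, since $\mathcal T_1^{(n)}\le2\pi$. So $\mathbb EX_n^{2p}=O(n^{2p})$. By Cauchy–Schwarz and (3.5),

$$
\mathbb E\big(X_n^p\mathbf 1_{X_n\ge t}\big)\le n^{p+(1-t^2)/2+o(1)},
$$

which tends to $0$ once $t^2>2p+1$. Bounded convergence on the event $\{X_n<t\}$ then gives $\mathbb E|X_n-1|^p\to0$. ∎

### 3.2. The GUE: Completing a square

The same substitution applies directly to the density (1.1). Given $x\in\mathbb R$ and $\delta>0$, take $y_j=\lambda_j-x$ and set

$$
Q_1=P_1+\frac{nx\delta}4,\qquad Q_m=P_m\quad(m\ge3),\qquad\tilde Y=2\sum_{m\text{ odd}}\frac{Q_m^2}m.
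$$

**Proposition 3.3.** *For the GUE, for all $n\ge1$, $x\in\mathbb R$ and $\delta>0$,*

$$
H_n(x,\delta)=e^{-n^2(4-x^2)\delta^2/8}\;\mathbb E\,e^{-\tilde Y}.
$$

*Moreover, (3.1) holds.*

*Proof.* In the integral of (1.1) over $\{\min_j|\lambda_j-x|>\delta\}$, replace each variable by $x+\Phi(y_j)$. Since

$$
(x+\Phi(y))^2=(x+y)^2+\delta^2+2x\delta\,w(y),
$$

Lemma 3.1 gives

$$
H_n(x,\delta)=\mathbb E\exp\Big(-\frac{n^2\delta^2}2-nx\delta P_1-2\sum_{m\text{ odd}}\frac{P_m^2}m\Big).
$$

The identity follows from $2P_1^2+nx\delta P_1=2Q_1^2-n^2x^2\delta^2/8$.

Now let $\delta\to0$ and $n\delta\to\infty$, with $x$ in a compact subset of $(-2,2)$. Fix $r>0$ smaller than the distance from this set to $\{\pm2\}$. All estimates below are uniform in $x$. As $e^{-\mathbb E\tilde Y}\le\mathbb Ee^{-\tilde Y}\le1$, it suffices to prove

$$
\mathbb E\tilde Y=2\sum_{m\text{ odd}}\frac{\operatorname{Var}P_m+(\mathbb EQ_m)^2}m=o(n^2\delta^2). \tag{3.6}
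$$

*Variances.* By Lemma 2.4, $\sigma_n$ is bounded on $[x-r,x+r]$. So by (3.3) the variances contribute at most $Cn\delta+n\delta^2/(2r^2)=o(n^2\delta^2)$.

*Means.* For $y>0$, put

$$
v_n(y)=\frac{\sigma_n(x+y)-\sigma_n(x-y)}y.
$$

Lemma 2.4 gives $|v_n|\le C$ on $(0,r)$, and clearly $\int_r^\infty|v_n|\le1/r$. By (3.2), $yw=\delta(1-w^2)/2$. Hence for odd $m$,

$$
\mathbb EP_m=n\int_0^\infty w^m\,y\,v_n\,dy=\frac{n\delta}2\int_0^\infty(w^{m-1}-w^{m+1})\,v_n\,dy.
$$

The factors $w^{m-1}-w^{m+1}$ are positive, and their sum over odd $m\ge3$ is $w^2$. Therefore

$$
\sum_{m\text{ odd}}|\mathbb EQ_m|\le\frac{n\delta}2\Big|\int_0^\infty v_n\,dy+\frac x2\Big|+n\delta\int_0^\infty w^2|v_n|\,dy. \tag{3.7}
$$

The last integral is $O(\delta)$, because $w\le\min(1,\delta/(2y))$.

Define $v$ like $v_n$, with $\rho_{\rm sc}$ in place of $\sigma_n$. The semicircle law has Stieltjes transform $(-z+\sqrt{z^2-4})/2$, whose real part on $(-2,2)$ gives

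$$
\int_0^\infty v\,dy=\mathrm{p.v.}\!\int\frac{\rho_{\rm sc}(\lambda)}{\lambda-x}\,d\lambda=-\frac x2.
$$

For any $0<\eta<r$, splitting the integral at $\eta$ gives

$$
\int_0^\infty|v_n-v|\,dy\le C\eta+\frac{\|\sigma_n-\rho_{\rm sc}\|_1}\eta.
$$

Letting $n\to\infty$ and then $\eta\to0$, we get $\int_0^\infty v_n\,dy\to-x/2$ by Lemma 2.4. So the right side of (3.7) is $o(n\delta)$, and (3.6) follows. ∎

*Proof of Theorem 1.6.* With (3.1) established, we repeat the proof of Theorem 1.3 for the given set $I$ and the gaps $\tilde{\mathcal T}_\ell^{(n)}$. Two points need checking.

First, the interval $J$ exists because $s$ is continuous and has infimum $s_*$ on the interior of $I$.

Second, the moments of $\tilde{\mathcal T}_1^{(n)}$ are bounded in $n$. Indeed, $(\tilde{\mathcal T}_1^{(n)})^2\le2\sum_j\lambda_j^2$, and polar coordinates in (1.1) show that $n\sum_j\lambda_j^2$ is a chi-square variable with $n^2$ degrees of freedom. ∎

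### 3.3. Negative correlation of holes

It remains to prove the inequality used to bound $\operatorname{Var}M$. Its discrete version is due to Shirai and Takahashi [20], and in [3] it is deduced from the work of Georgii and Yoo [12]. For kernels of finite rank it is again Fischer's inequality.

**Lemma 3.4.** *In either ensemble, for disjoint Borel sets $A$ and $B$,*

$$
\mathbb P(A\cup B\text{ is empty})\le\mathbb P(A\text{ is empty})\,\mathbb P(B\text{ is empty}).
$$

*Proof.* Let $G_A=(\int_A\psi_j\overline{\psi_k})_{j,k<n}$, so that $0\le G_A\le\mathrm{Id}$. Integrating the joint density over $(A^c)^n$, by Andréief's identity, gives

$$
\mathbb P(A\text{ is empty})=\det G_{A^c}=\det(\mathrm{Id}-G_A).
$$

Consider the $n\times2n$ matrix $V=\big(G_A^{1/2}\ \ G_B^{1/2}\big)$. It satisfies $VV^*=G_{A\cup B}\le\mathrm{Id}$. So $\mathrm{Id}-V^*V$ is positive semidefinite, with diagonal blocks $\mathrm{Id}-G_A$ and $\mathrm{Id}-G_B$. By Fischer's inequality,

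$$
\det(\mathrm{Id}-G_{A\cup B})=\det(\mathrm{Id}-V^*V)\le\det(\mathrm{Id}-G_A)\det(\mathrm{Id}-G_B).\qquad∎
$$
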